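\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{strategy}[theorem]{Strategy}

\newcommand{\rt}{\tilde{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{The order of diagonal online Ramsey numbers for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the $q$-colour online Ramsey number of the path $P_n$ up to an absolute constant factor, for all $q\ge 2$ and $n\ge 4$:
\[
\rt_q(P_n)=\Theta\left(q^2n\cdot\min\left\{\log n,\ 1+\frac{\log q}{\log n}\right\}\right).
\]
For long paths this is $\Theta(q^2n)$, which is smaller by a factor of order $\log q$ than the size Ramsey number, recently determined by Beke, Li and Sahasrabudhe. The same formula holds for cycles of length at least $n$. For two colours we also prove that $\rt(P_n,P_n)\ge\frac52n-2\sqrt n-4$, improving the lower bound $2n-3$ of Grytczuk, Kierstead and Pra\l at from 2008.
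\end{abstract}

\section{Introduction}

The online Ramsey game goes back to Beck~\cite{beck93} and to Kurek and Ruci\'nski~\cite{KR}. Two players, Builder and Painter, start with infinitely many isolated vertices. In each round Builder draws a new edge, and Painter at once gives it one of $q$ colours. The \emph{online Ramsey number} $\rt_q(H)$ is the least number of rounds in which Builder can force a monochromatic copy of $H$. For a family of graphs, any member of the family counts. With two colours, $\rt(G,H)$ denotes the number of rounds needed to force a red $G$ or a blue $H$. If Builder has to present all the edges before any of them is coloured, we obtain the \emph{size Ramsey number} $\hat r_q(H)$, so $\rt_q(H)\le\hat r_q(H)$. How much Builder gains by playing online is a basic question in the area. For cliques it is the subject of a conjecture of R\"odl (see~\cite{KR,conlon}).

Paths are among the most studied targets. Grytczuk, Kierstead and Pra\l at~\cite{GKP} showed that
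\[
k+n-3\le\rt(P_k,P_n)\le 2k+2n-7 .
\]
Later work has concentrated on the case where $k$ is much smaller than $n$. Cyman, Dzido, Lapinskas and Lo~\cite{CDLL} proved the lower bound $\frac32n+\frac k2-\frac72$ for $k\ge5$, and Bednarska-Bzd\k{e}ga~\cite{BB} proved the upper bound $\frac53n+12k$. Mond and Portier~\cite{MP} then showed that $\rt(P_k,P_n)\ge\frac53n+\frac k9-4$ for $k\ge10$, which settles the asymptotics for $10\le k=o(n)$. Adamska and Adamski~\cite{AA} extended this to $k=9$. Mond and Portier left open the range $k=\Theta(n)$. On the diagonal, the bounds $2n-3$ and $4n-7$ have remained the best known (see~\cite{BC}).

The offline diagonal problem is now well understood for any number of colours. Beck~\cite{beck83} proved that size Ramsey numbers of paths are linear in $n$. For long paths, Dudek and Pra\l at~\cite{DP} proved that $\hat r_q(P_n)=\Omega(q^2n)$, and Krivelevich~\cite{kriv} that $\hat r_q(P_n)=O(q^2n\log q)$. Beke, Li and Sahasrabudhe~\cite{BLS} closed the gap by showing that
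\begin{equation}\label{eq:BLS}
\hat r_q(P_n)=\Theta(q^2n\log q)\qquad\text{for all $q\ge2$ and $n\ge200\log q$.}
\end{equation}
Wang and Wang~\cite{WW} obtained the same order for long even cycles. For the online game with many colours, we know of no earlier bounds beyond the trivial $\Omega(qn)$ and the upper bound inherited from~\eqref{eq:BLS}.

Our main result gives the order of the diagonal online Ramsey number for every length and every number of colours. Let $\cC_{\ge n}$ be the family of cycles with at least $n$ vertices, and put
\[
h=h(q,n)=\min\left\{\log n,\ 1+\frac{\log q}{\log n}\right\}.
\]

\begin{theorem}\label{thm:main}
For all integers $q\ge2$ and $n\ge4$ we have
\[
\rt_q(P_n)=\Theta(q^2nh)\qquad\text{and}\qquad\rt_q(\cC_{\ge n})=\Theta(q^2nh),
\]
where the implied constants are absolute.
\end{theorem}

We always have $1\le h\le1+\sqrt{\log q}$. The factor $h$ is not monotone in $n$: it rises to about $\sqrt{\log q}$ near $n=2^{\sqrt{\log q}}$, and falls back to a constant once $n$ is a power of $q$. Comparing with~\eqref{eq:BLS}, we find how much Builder gains.

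\begin{corollary}\label{cor:main}
If $n\ge200\log q$, then
\[
\frac{\rt_q(P_n)}{\hat r_q(P_n)}=\Theta\left(\frac{h}{\log q}\right)=O\left(\frac1{\sqrt{\log q}}\right).
\]
If moreover $n\ge q$, then $\rt_q(P_n)=\Theta(q^2n)$ and the ratio is $\Theta(1/\log q)$.
\end{corollary}

For two colours we do not determine the leading constant, but we improve the lower bound on it.

\begin{theorem}\label{thm:two}
For all integers $n\ge5$ and $k\ge\sqrt n$ we have
\[
\rt(P_k,P_n)\ge\frac32n+k-2\sqrt n-4 .
\]
In particular, $\rt(P_n,P_n)\ge\frac52n-2\sqrt n-4$.
\end{theorem}

For large $n$, this improves on the lower bounds quoted above whenever $(\frac3{16}+\varepsilon)n\le k\le n$.

\subsection{Notation}

The path $P_n$ has $n$ vertices. We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $[m]=\{1,\dots,m\}$. For a vertex set $U$ in a graph, $\partial U$ is the set of vertices outside $U$ with a neighbour in $U$. A \emph{vertex cover} is a set of vertices meeting every edge. If a graph has a vertex cover of size $a$, then its paths have at most $2a+1$ vertices. We call a graph \emph{$a$-flat} if each of its components has a vertex cover of size at most $a$.

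\section{Proof idea}

We prove one bound for each player.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $\rt_q(P_n)\ge cq^2nh$ for all $q\ge2$ and $n\ge4$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $q\ge2$ and $n\ge4$ we have $\rt_q(\cC_{\ge n})\le2\cdot10^6q^2nh$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:lower} and~\ref{thm:upper}]
Every member of $\cC_{\ge n}$ contains $P_n$, so $\rt_q(P_n)\le\rt_q(\cC_{\ge n})$. The two theorems now give both statements.
\end{proof}

Painter's starting point is a device from the offline lower bounds~\cite{DP,kriv}: one colour can take all the edges that meet a set of slightly fewer than $n/2$ vertices. With a third of the colours, Painter can therefore dispose of $\Omega(qn)$ vertices of high degree. It remains to colour, online, a graph of maximum degree of order $qh$.

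For this, Painter associates with each colour a tree of depth of order $h$, whose nodes are vertices of the board. Every other vertex walks down this tree, taking one step for each edge of that colour it receives. The colour class then has no long path, provided that the depth is at most $\log n-1$. The trees also need branching polynomial in $n$, so that most of Builder's edges are steps in some tree. This limits the depth to about $\log q/\log n$. These two constraints are the two terms in $h$.

Builder draws random edges on $N=\Theta(qn)$ vertices, without looking at the colours. Bohman, Frieze, Krivelevich, Loh and Sudakov~\cite{BFKLS} studied such a process for giant components. Depth-first search and a union bound over all colourings, as in~\cite{kriv}, must lose a factor $\log q$, by~\eqref{eq:BLS}. Indeed, the colouring in~\cite{BLS} is built from dense flat subgraphs, found by letting each vertex choose its component after seeing all its neighbours. Our key observation is that such subgraphs cannot be produced online.

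To see why, suppose that we are told the vertex cover of a flat monochromatic subgraph, and which edges of its colour joined two of its components when they arrived. Every other edge of the subgraph then lies in a small set of pairs that is \emph{known before the edge is drawn}. The information we were given has few possible values. In particular, their number does not include the $q^{N}$ ways of assigning vertices to components. Describing a predictor by the rounds in which it has to be updated is an idea from online learning~\cite{BPS}.

To use this, we show that a graph with no long cycle splits into a flat graph, a graph whose cycles are much shorter, and some edges running to small separators. One application of this decomposition gives the bound with $1+\log q/\log n$. Repeated application gives the bound with $\log n$.

Section~\ref{sec:painter} contains Painter's strategies and the proofs of Theorems~\ref{thm:lower} and~\ref{thm:two}. In Section~\ref{sec:builder} we prove Theorem~\ref{thm:upper}. Section~\ref{sec:conclusion} lists some open problems.

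\section{Painter's Strategy}\label{sec:painter}

We first deal with vertices of high degree. Given a positive integer $\Delta$, call a vertex \emph{heavy} once its degree in Builder's graph has reached $\Delta$.

\begin{lemma}\label{lem:heavy}
Let $n\ge4$ and $p\ge1$. During the first $\lfloor pn\Delta/10\rfloor$ rounds, Painter can use $p$ colours to colour all edges having an end that is already heavy, without creating a monochromatic $P_n$ in these colours.
\end{lemma}

\begin{proof}
At most $pn/5\le p(\lfloor n/2\rfloor-1)$ vertices become heavy. When a vertex does so, Painter assigns it one of the $p$ colours, using no colour for more than $\lfloor n/2\rfloor-1$ vertices. An edge with a heavy end receives the colour of such an end. Each colour class has a vertex cover of size at most $\lfloor n/2\rfloor-1$, so its paths have at most $n-1$ vertices.
\end{proof}

For $q\ge3$, apply this with $\Delta=p=\lfloor q/3\rfloor\ge q/5$. The remaining edges form a graph of maximum degree at most $p$, so Painter can greedily give them a proper edge-colouring with $2p$ further colours. Together with the trivial bound $n-1$ for $q=2$, this gives
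\begin{equation}\label{eq:base}
\rt_q(P_n)\ge q^2n/250\qquad\text{for all $q\ge2$ and $n\ge4$.}
\end{equation}

To gain the factor $h$, Painter prepares the following structure before the game.

\begin{lemma}\label{lem:design}
Let $d$ be a sufficiently large integer and $p=16d$. Let $n\ge4$, $b=\lceil n^3\log^2p\rceil$ and $M=pn^2$, and let $L\in[n]$ satisfy $b^L\le p$. Then there are sets $Q_1,\dots,Q_p\subseteq[p^4]$ and complete $b$-ary rooted trees $\cT_1,\dots,\cT_p$ of depth $L$, the non-root nodes of each tree being distinct elements of $[M]$, such that:
\begin{enumerate}
\item[(a)] every element of $[M]$ is a node of at most $4d$ of the trees;
\item[(b)] for every $U\subseteq[M]$ with $|U|\ge d/L$, fewer than $8d$ of the trees have a non-leaf node with no child in $U$;
\item[(c)] for all distinct $x,y\in[p^4]$, at least $2d$ of the sets $Q_i$ contain $x$ but not $y$.
\end{enumerate}
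\end{lemma}

\begin{proof}
Note that $n\le b\le p$, so $M\le p^3$. Each tree has at most $2p\le M/8$ non-root nodes and at most $p$ non-leaf nodes. Label the non-root nodes of each tree by a uniformly random injection into $[M]$, and let each $Q_i$ be a uniformly random subset of $[p^4]$. All choices are independent.

A given element is a node of a given tree with probability at most $1/8$. By Chernoff's inequality, (a) fails with probability at most $p^3e^{-p/24}$. Similarly, (c) fails with probability at most $p^8e^{-p/32}$.

For (b) it suffices to consider sets $U$ of size $\lceil d/L\rceil\le d$, and there are at most $M^d\le p^{3p/16}$ of them. Fix such a set. Since $|U|/M\ge1/(16n^3)$, a given non-leaf node has no child in $U$ with probability at most
\[
(1-|U|/M)^b\le\exp\left(-\tfrac1{16}\log^2p\right)\le p^{-2}.
\]
So a given tree has such a node with probability at most $1/p$. The probability that at least $8d=p/2$ trees have one is at most $2^pp^{-p/2}$. Hence (b) fails with probability at most $2^pp^{-5p/16}$. For large $p$ the three failure probabilities sum to less than $1$.
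\end{proof}

Take parameters as in Lemma~\ref{lem:design}, and put $\Delta=dL$ and $m=\lfloor pn\Delta/10\rfloor$. We describe Painter's play in the first $m$ rounds. It uses $3p$ colours: $p$ \emph{cover} colours, $p$ \emph{tree} colours and $p$ \emph{star} colours.

When a vertex is first used, Painter gives it a new \emph{name} from $[p^4]$. This is possible since $2m\le p^4$. A vertex becomes \emph{active} when its degree reaches $d$, and Painter then also identifies it with a new element of $[M]$. This is possible since $2m/d\le pnL/5\le M$. For each active vertex $v$ and each $i$ such that $v$ is not a node of $\cT_i$, Painter keeps a \emph{pointer} $\pi_i(v)$. It starts at the root of $\cT_i$.

\begin{strategy}[Strategy for Painter]\label{str:painter}
When Builder draws an edge, Painter makes the first move below that applies. The words heavy and active refer to the position before this edge was drawn.
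\begin{itemize}
\item[A] If an end of the edge is heavy, Painter uses a cover colour, as in Lemma~\ref{lem:heavy}.
\item[B] If an end of the edge is not active, Painter calls one such end the \emph{owner} of the edge and uses a star colour.
\end{itemize}
In the remaining cases both ends are active. Painter calls an arbitrary end $v$ the owner. Let $u$ be the other end.
\begin{itemize}
\item[C] If for some $i$ the pointer $\pi_i(v)$ is defined and $u$ is a child of it in $\cT_i$, Painter picks one such $i$, uses tree colour $i$, and moves $\pi_i(v)$ to $u$.
\item[D] Otherwise Painter uses a star colour.
\end{itemize}
In moves B and D, the star colour $i$ is chosen so that $Q_i$ contains the name of the other end but not that of the owner, and no earlier edge with the same owner has star colour $i$.
\end{strategy}

\begin{lemma}\label{lem:painter}
Strategy~\ref{str:painter} can be followed for $m$ rounds. If $2^{L+1}\le n$, then it creates no monochromatic $P_n$ in these rounds.
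\end{lemma}

\begin{proof}
The choice between the four moves does not depend on which star colours were used. A vertex owns at most $\Delta$ edges in total, and at most $d$ edges from move B. By property (c), a suitable star colour is therefore always available once we have the following claim.

\begin{claim}
Every vertex $v$ owns fewer than $d$ edges from move D.
\end{claim}

\begin{proof}
List the edges owned by $v$ from moves C and D in the order they were drawn. Cut the list into at most $L$ consecutive blocks of at most $d$ edges each. Fix a block, and let $U$ be the set of other ends of its edges from move D.

By (a), at most $4d$ trees have $v$ as a node. In at most $\Delta/L=d$ trees the pointer of $v$ ever reaches a leaf, and in at most $d$ trees it moves during the block. So in at least $10d$ trees, the pointer of $v$ stays at a single non-leaf node throughout the block. None of these nodes has a child in $U$, since otherwise move C would have been made. By (b) we have $|U|<d/L$. Summing over the blocks proves the claim.
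\end{proof}

It remains to look at the colour classes. The cover colours are handled by Lemma~\ref{lem:heavy}. In star colour $i$, every vertex whose name is outside $Q_i$ has degree at most one, and every edge has such an end. This class is a star forest, so it contains no $P_4$.

Now consider tree colour $i$. Attach each vertex $v$ that has a pointer in $\cT_i$ as a new leaf below the final position of $\pi_i(v)$, and delete the root. This gives a rooted forest with at most $L+1$ levels, in which every edge of the colour class joins a vertex to one of its ancestors. A path made of such edges lies in one tree of the forest. Removing the root of that tree leaves at most two subpaths, each in a tree with fewer levels. By induction the path has at most $2^{L+1}-1<n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:base} we may assume that $h$ exceeds a large absolute constant. As $h\le1+\sqrt{\log q}$, the number $q$ is then large too. Put $d=\lfloor q/48\rfloor$ and $p=16d$, so that $q/4\le p\le q/3$. Let $b=\lceil n^3\log^2p\rceil$ and
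\[
L=\left\lfloor\min\left\{\log n-1,\ \frac{\log p}{\log b}\right\}\right\rfloor .
\]
If $n\ge\log p$, then $\log b\le6\log n$, and hence
\[
\frac{\log p}{\log b}\ge\frac{\log q}{12\log n}\ge\frac{h-1}{12}.
\]
If $n<\log p$, then $\log b\le6\log\log p$, and hence $\log p/\log b\ge\log\log p\ge\log n\ge h$. In both cases $L\ge h/24\ge1$. By the choice of $L$ we have $b^L\le p$ and $2^{L+1}\le n$. Lemma~\ref{lem:painter} now gives
\[
\rt_q(P_n)\ge m+1\ge\frac{p^2nL}{160}=\Omega(q^2nh).\qedhere
\]
\end{proof}

For two colours we again use a small vertex cover. This time Painter builds it from whole red components, so that the red edges inside it are of no further use to Builder. The resulting constant $\frac52$ is the one that Dudek and Pra\l at~\cite{DP} obtained offline.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $s=\lceil\sqrt n/2\rceil\ge2$ and $R=\lfloor k+n/2-2\sqrt n\rfloor-2$. The \emph{first phase} lasts as long as there are fewer than $R$ red edges. During it Painter keeps a set $Y$, initially empty, and colours an edge blue if it meets $Y$ and red otherwise. Whenever a red component outside $Y$ reaches at least $s$ vertices, Painter adds it to $Y$, provided that this keeps $|Y|\le n/2-1$. The first time this is impossible, $Y$ is \emph{frozen} and never changes again. After the first phase Painter colours every edge blue.

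In the first phase $Y$ is a vertex cover of the blue graph, so there is no blue $P_n$. We show that there is no red $P_k$ either. Up to and including the round in which $Y$ is frozen, every red component has at most $2s-2<\sqrt n\le k$ vertices. Suppose that $Y$ is frozen. Then $|Y|>n/2-1-\sqrt n$, and $Y$ is a union of at most $|Y|/s\le\sqrt n$ red components, none of which ever grows again. So $Y$ spans more than $n/2-1-2\sqrt n$ red edges. The number of red edges outside $Y$ therefore stays below
\[
R-\left(n/2-1-2\sqrt n\right)\le k-1,
\]
which is too few for a red $P_k$.

Thus the game can end only after the first phase, and only with a blue $P_n$. By then at least $R+n-1\ge\frac32n+k-2\sqrt n-4$ edges have been drawn.
\end{proof}

\section{Builder's Strategy and Main Lemma}\label{sec:builder}

Throughout this section let
\[
K=10^4,\qquad N=Kqn,\qquad\tau=\lceil100h\rceil,\qquad\mu=\tau N,\qquad m=q\mu .
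\]
Then $m\le2\cdot10^6q^2nh$. Since $\tau\le101n$, we also have $\binom N2-m\ge N^2/5$.

\begin{strategy}[Strategy for Builder]\label{str:builder}
Builder fixes a set $V$ of $N$ vertices. In each round $t\in[m]$, Builder draws an edge $e_t$ chosen uniformly at random from the pairs in $V$ not yet drawn.
\end{strategy}

The game on $V$ lasting $m$ rounds is finite and has perfect information. If Builder has no winning strategy in it, then Painter has a deterministic one. So it suffices to fix a deterministic strategy for Painter, and to show that Strategy~\ref{str:builder} beats it with positive probability. We let play continue for all $m$ rounds. For each colour $i$, let $G_i$ be the graph on $V$ formed by the first $\mu$ edges of colour $i$, or by all of them if there are fewer. Some $G_i$ has exactly $\mu$ edges.

We need two facts about graphs without long cycles. The first is standard (see~\cite{birmele}). If a graph has no cycle longer than $\ell\ge2$, then each of its edges joins a vertex to an ancestor at distance less than $\ell$ in a depth-first search forest. In particular, such a graph on $V$ has at most $\ell N$ edges. The second is the following decomposition.

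\begin{lemma}\label{lem:decomp}
Let $G$ be a graph with no cycle longer than $a$, where $a>0$. Let $s\ge1$ be an integer, and let $\ell\ge\max\{4s,2a/(s+1)\}$. Then there are a partition of $V(G)$ into sets $U_1,U_2,\dots$ and sets $W_j\subseteq U_j$ and $Z_j\subseteq V(G)\setminus U_j$ such that, for every $j$:
\begin{enumerate}
\item[(i)] $|W_j|\le a$, and $G[U_j\setminus W_j]$ has no cycle longer than $\ell$;
\item[(ii)] $|Z_j|\le\min\{2s,|U_j|\}$, and $Z_j$ contains every neighbour of $U_j$ that lies in a later part.
\end{enumerate}
\end{lemma}

The lemma splits the edges of $G$ into three classes.
\begin{itemize}
\item The \emph{cross edges} join different parts. Each of them runs between $U_j$ and $Z_j$ for some $j$, so there are at most $2s|V(G)|$ of them.
\item The edges that lie inside some $U_j$ and meet $W_j$ form an $a$-flat graph.
\item The other edges form the \emph{remainder}, which has no cycle longer than $\ell$.
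\end{itemize}

We next define a family $\cF$ of graphs on $V$ that does not depend on the play. Put $s_0=\lceil\sqrt n\rceil$. Choose a partition of $V$ into sets $U_j$, sets $Z_j\subseteq V\setminus U_j$ with $|Z_j|\le\min\{2s_0,|U_j|\}$, and a rooted forest on $V$. Join each vertex of $U_j$ to all of $Z_j$, and join each vertex to its ancestors at distance less than $4s_0$. Let $\cF$ consist of all graphs obtained in this way.

Each graph in $\cF$ has at most $6s_0N\le12\sqrt n\,N$ edges. It is also determined by three maps from $V$ to $V$. The first sends each vertex to a representative of its part. The second sends $|Z_j|$ vertices of each $U_j$ onto $Z_j$ and fixes the others. The third sends each vertex to its parent and fixes the roots. Hence $|\cF|\le N^{3N}$.

Here is our main lemma.

\begin{lemma}\label{lem:main}
With probability at least $1/2$, both of the following hold.
\begin{enumerate}
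\item[(1)] For every colour $i$ and every integer $j$ with $0\le j\le\log n$, each $(n/2^j)$-flat subgraph of $G_i$ has at most
\[
N+\frac{17}K\left(\frac56\right)^j\mu+\frac{2N\ln(8e\tau)}{j+1}
\]
edges.
\item[(2)] Each graph in $\cF$ contains at most $\frac\mu5+8N\bigl(1+\frac{\log q}{\log n}\bigr)$ of the edges $e_1,\dots,e_m$.
\end{enumerate}
\end{lemma}

We first deduce the upper bound from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:decomp} and~\ref{lem:main}]
Assume that (1) and (2) hold, and let $G=G_i$ have $\mu=\tau N$ edges. Suppose for a contradiction that $G$ has no cycle with at least $n$ vertices.

\medskip\noindent\emph{Case 1: $h=1+\log q/\log n$.}
Apply Lemma~\ref{lem:decomp} with $a=n$, $s=s_0$ and $\ell=4s_0$. Taking a depth-first search forest of the remainder, we see that the cross edges and the remainder lie together in one member of $\cF$. The other edges form an $n$-flat graph. Apply (2), and (1) with $j=0$. Dividing by $N$, we obtain
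\[
\tau\le\frac\tau5+8h+1+\frac{17}K\tau+2\ln(8e\tau).
\]
Since $\tau\ge100h\ge100$, we have $8h+1\le0.09\tau$ and $2\ln(8e\tau)\le0.16\tau$. So the right-hand side is less than $\tau/2$, a contradiction.

\medskip\noindent\emph{Case 2: $h=\log n$.}
Let $L\ge0$ be the least integer with $n/2^L<24$, so that $L\le h$. For $j=0,\dots,L-1$ in turn, apply Lemma~\ref{lem:decomp} with $a=n/2^j$, $s=3$ and $\ell=a/2$. The first application is to $G$, and each later one is to the previous remainder. Step $j$ removes at most $6N$ cross edges and an $(n/2^j)$-flat graph. What is left at the end has no cycle longer than $24$, so it has at most $24N$ edges. Summing the bounds in (1) and dividing by $N$, we obtain
\[
\tau\le24+7h+\frac{102}K\tau+2\ln(8e\tau)(1+\ln h).
\]
Here $\tau\ge100h\ge200$. Therefore $24+7h\le0.19\tau$, and the last term is at most
\[
2\ln(8e\tau)\bigl(1+\ln(\tau/100)\bigr)\le0.15\tau .
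\]
Again the right-hand side is less than $\tau/2$, a contradiction.

\medskip
So with probability at least $1/2$, a monochromatic cycle with at least $n$ vertices appears within $m$ rounds.
\end{proof}

The proof of the main lemma rests on a tail bound for sets of pairs that are known in advance of each round.

\begin{lemma}\label{lem:predict}
Let $S_1,\dots,S_m$ be sets of at most $aN$ pairs from $V$, where $S_t$ is determined by the first $t-1$ rounds. Let $X$ be the number of rounds $t$ with $e_t\in S_t$. Then for all $z>1$ and $\Lambda>0$, with probability at least $1-e^{-\Lambda}$ we have
\[
X\le\frac1{\ln z}\left(\frac{5az\mu}{Kn}+\Lambda\right).
\]
\end{lemma}

\begin{proof}
In each round Builder chooses among at least $N^2/5$ pairs. So, given the earlier rounds, $e_t\in S_t$ with probability at most $5a/N$. It follows that $\mathbb E z^X\le(1+5az/N)^m\le\exp(5azm/N)$. Since $m/N=\mu/(Kn)$, the result follows from Markov's inequality.
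\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We show that each of (1) and (2) fails with probability at most $1/4$.

For (1), fix a colour $i$, an integer $j$ with $0\le j\le\log n$, a set $W\subseteq V$, and a set $J\subseteq[\mu]$ with $|J|\le N$. Put $a=n/2^j$. Number the edges of colour $i$ as $1,2,\dots$ in the order they are drawn. Let $F_t$ be the graph on $V$ consisting of the edges of colour $i$ that are drawn before round $t$ and whose numbers lie in $J$. Let $S_t$ be the set of pairs $vw$ such that
\begin{itemize}
\item $w\in W$, and
\item $v$ and $w$ lie in a common component of $F_t$, which contains at most $a$ vertices of $W$.
\end{itemize}
Then $|S_t|\le aN$, and $S_t$ is determined by the first $t-1$ rounds. Let $X(i,j,W,J)$ be the number of rounds $t$ with $e_t\in S_t$, whatever the colour of $e_t$.

Apply Lemma~\ref{lem:predict} with $z=e^{(j+1)/2}$ and $\Lambda=N\ln(8e\tau)$. As $10\sqrt e\le17$ and $\sqrt e/2\le5/6$, the bound
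\begin{equation}\label{eq:hits}
X(i,j,W,J)\le\frac{17}K\left(\frac56\right)^j\mu+\frac{2N\ln(8e\tau)}{j+1}
\end{equation}
fails with probability at most $(8e\tau)^{-N}$. There are at most $(e\mu/N)^N=(e\tau)^N$ choices of $J$, and hence at most $qn2^N(e\tau)^N$ quadruples $(i,j,W,J)$. So~\eqref{eq:hits} holds for all of them at once, except with probability at most $qn4^{-N}\le1/4$.

Suppose that it does, and let $H$ be an $a$-flat subgraph of $G_i$, where $a=n/2^j$. Choose a vertex cover of size at most $a$ in each component of $H$, and let $W$ be their union. Go through the edges of $H$ in the order they were drawn. Let $J$ be the set of numbers of those edges whose ends were not already joined by a path of earlier edges of $H$. These edges form a forest, so $|J|\le N$.

Consider any other edge $e_t$ of $H$. Its ends lie in one component of $F_t$. That component is contained in a component of $H$, so it has at most $a$ vertices of $W$. Moreover, one end of $e_t$ is in $W$. Thus $e_t\in S_t$. It follows that $H$ has at most $N+X(i,j,W,J)$ edges, which proves (1).

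For (2), fix $F\in\cF$. Apply Lemma~\ref{lem:predict} with $S_t=E(F)$ for all $t$, and with
\[
a=12\sqrt n,\qquad z=K\sqrt n/60,\qquad\Lambda=4N\ln N .
\]
Then $5az/(Kn)=1$. Since $z\ge\sqrt{Kn}\ge200$, we have $\ln z\ge5$ and
\[
\frac{\ln N}{\ln z}\le\frac{2\ln(Kqn)}{\ln(Kn)}\le2\left(1+\frac{\log q}{\log n}\right).
\]
So $F$ violates the bound in (2) with probability at most $N^{-4N}$. As $|\cF|\le N^{3N}$, a union bound completes the proof.
\end{proof}

It remains to prove the decomposition. We take a minimal set with small boundary, in the spirit of Mader's theorem on highly connected subgraphs~\cite{mader}. We split its boundary as Robertson and Seymour do when building tree-decompositions~\cite{RS}.

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $U$ be an inclusion-minimal non-empty set with $|\partial U|\le\min\{2s,|U|\}$. Such a set exists, since $V(G)$ satisfies the inequality. We will find $W\subseteq U$ with $|W|\le a$ such that $G[U\setminus W]$ has no cycle longer than $\ell$. The lemma then follows by setting $U_1=U$, $W_1=W$ and $Z_1=\partial U$, and applying induction to $G-U$.

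Put $Z=\partial U$ and $G'=G[U\cup Z]$. If $G'$ has no cycle, take $W=\emptyset$. Otherwise let $C$ be a longest cycle of $G'$, and take $W=V(C)\cap U$. Suppose that $G[U\setminus W]$ contains a cycle $C'$ longer than $\ell$. Then $C$ and $C'$ are disjoint, and both are longer than $\ell$.

\begin{claim}
There are no $s+1$ vertex-disjoint paths from $C$ to $C'$ in $G'$.
\end{claim}

\begin{proof}
Suppose there are. We may assume that they meet $C$ and $C'$ only at their ends. Their ends divide $C$ into $s+1$ arcs, one of which has length at most $a/(s+1)\le\ell/2$. Replace this arc by the two paths starting at its ends, joined by a longest arc of $C'$ between them. That arc of $C'$ has length more than $\ell/2$. We obtain a cycle in $G'$ longer than $C$, a contradiction.
\end{proof}

By Menger's theorem there is a partition $V(G')=A\cup X\cup A'$ with $|X|\le s$ and no edges between $A$ and $A'$, such that $V(C)\subseteq A\cup X$ and $V(C')\subseteq A'\cup X$. Both $A$ and $A'$ have more than $\ell-s\ge3s$ vertices. Since $|Z|\le2s$, both of them meet $U$, and one of them contains at most $s$ vertices of $Z$. Call that one $A^*$.

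Then $U^*=A^*\setminus Z$ is a proper subset of $U$ with more than $2s$ vertices. All its neighbours in $G$ lie in $G'$, so
\[
\partial U^*\subseteq X\cup(A^*\cap Z).
\]
Hence $|\partial U^*|\le2s<|U^*|$, which contradicts the minimality of $U$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Strategy~\ref{str:builder} never uses the colours. Hence, up to a constant factor, the saving in Corollary~\ref{cor:main} comes entirely from hiding the future edges from Painter. Builder gains nothing further in order of magnitude by reacting to Painter's choices.

The asymptotic value of $\rt(P_n,P_n)$ remains open. It now lies between $(\frac52-o(1))n$ and $4n$, and we have not improved the upper bound. The exact values for $4\le n\le9$, found in~\cite{GKP,P08,P12}, all equal $\lfloor5n/2\rfloor-5$. It would be interesting to know whether the local delaying moves of~\cite{MP,AA} can be combined with the strategy of Theorem~\ref{thm:two} to pass $\frac52$ for large $n$.

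For many colours we made no attempt to optimise the constants. One may ask whether $\rt_q(P_n)/(q^2n)$ converges when first $n$ and then $q$ tend to infinity. Finally, Theorem~\ref{thm:main} forces a long cycle but does not prescribe its length. In view of~\cite{WW}, it is natural to ask whether $\rt_q(C_n)=\Theta(q^2n)$ for all sufficiently long even cycles.

\end{document}
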